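\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{{\bf 1}}
\newcommand{\calP}{{\cal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eqd}{\stackrel{\rm d}{=}}

\begin{document}
\title{On the Purity and Ergodic Type of Brown--Resnick Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a minimum principle for arbitrary Gaussian processes. It implies that a stationary Brown--Resnick process on a locally compact group cannot be split by any invariant order ideal of co--spectral functions. In particular, the process is either purely conservative or purely dissipative. This answers a question of Kabluchko and of Wang and Stoev on every such group. We then study the conservative case. If the group is unimodular and the variogram tends to infinity, the underlying non--singular Gaussian flow is of stable type ${\rm III}_1$. If the variogram has bounded increments and the Gaussian increments are mixing, the flow is weakly mixing. No amenability or product structure is assumed, and all results hold at the critical point of the dissipativity phase transition.
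\end{abstract}

\section{Introduction}

Stationary max--stable processes are closely tied to non--singular flows. The connection goes back to de Haan and Pickands \cite{dHP}. Wang and Stoev \cite{WS} and Kabluchko \cite{K} developed it into a classification theory parallel to that of Rosi\'nski \cite{Ros} for sum--stable processes. In the approach of \cite{WS}, a process is split into independent components by sorting its co--spectral functions into cones. The integrable functions give the dissipative component, and the others give the conservative one.

The main test case for this theory is the class of Brown--Resnick processes \cite{BR,KSdH}. Their spectral functions are $\exp\{W_t-\sigma_t^2/2\}$, where $W$ is a centered Gaussian process with stationary increments and variogram $\sigma_t^2=\E W_t^2$. Kabluchko \cite{K} asked whether such a process can have both components. Wang and Stoev \cite[Question 7.2]{WS} restated this as a zero--one law for the event $\{\int\exp\{W_t-\sigma_t^2/2\}dt<\infty\}$.

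The flows behind these processes are the non--singular Gaussian actions, studied for general locally compact groups by Arano, Isono and Marrakchi \cite{AIM}. They showed that the flow of $\theta W$ is conservative for $\theta<\theta_c$ and dissipative for $\theta>\theta_c$, for some $\theta_c\in[0,\infty]$. When the increments of $W$ are mixing and $\sigma$ is unbounded, they proved weak mixing for $\theta<\theta_c$ and suggested that the Krieger type is always ${\rm III}_1$ in that range. Marrakchi and Vaes \cite[Theorem B]{MV} proved that the type is III for $\theta<\theta_c$ whenever the group is countable and $\sigma\to\infty$. These results leave open type ${\rm III}_0$, and they say nothing about $\theta=\theta_c$. Results valid for all $\theta$ were obtained for the so--called evanescent actions \cite[Proposition 5.3 and Theorem D]{AIM} and, over $\mathbb Z$, by Danilenko and Lema\'nczyk \cite{DL}. They rest on a decomposition of the Gaussian space into invariant pieces, which is not available in general, for instance for free groups acting on trees.

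The aim of this paper is to treat a single Gaussian flow directly, without changing $\theta$ and without such a decomposition.

In Section \ref{s:min}, we prove a minimum principle which involves no stationarity at all. If a component of a Brown--Resnick process is defined by an order ideal of co--spectral functions, and its marginal scale is bounded below, then it is the whole process.

Section \ref{s:class} contains the classification results. The minimum principle gives the zero--one law on every locally compact second countable group, for every invariant ideal. It also gives the conservative--dissipative dichotomy for products with arbitrary ergodic flows. Next, we show that conservative flows of unimodular groups with $\sigma\to\infty$ are of stable type ${\rm III}_1$. Finally, we prove ergodicity for a class of variograms which includes those given by the distance on a tree or a real hyperbolic space.

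In Section \ref{s:ex}, we draw consequences for the processes themselves. For example, if the group is unimodular with Haar measure $\lambda$ and $\sigma\to\infty$, then one of the two events
\[
\int e^{W_g-\sigma_g^2/2}\lambda(dg)<\infty,\qquad
\lambda\{g:W_g-\sigma_g^2/2\in I\}=\infty\ \mbox{ for all open }I\neq\emptyset
\]
has probability one. We do not give a criterion on $\sigma$ that decides which one, so Question 7.1 of \cite{WS} is not settled here. Two lemmas on recurrence are proved in the Appendix.

For abelian groups, the conservative--dissipative dichotomy can also be obtained by the methods of \cite{AIM,DL}, and we claim no novelty for that case. Our use of density points is in the spirit of Sullivan's work on Kleinian groups \cite{Sul}, with density measured by the Ornstein--Uhlenbeck semigroup as in \cite{AF}. The ergodicity proof is a version of Hopf's classical argument. For non--singular Bernoulli actions of non--amenable groups, Bj\"orklund, Kosloff and Vaes \cite{BKV} carried out such an argument under a strengthened form of conservativity. Ordinary conservativity suffices here.

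\section{Preliminaries}\label{s:prelim}

Let $H$ be a separable real Hilbert space. Fix an orthonormal basis $\{e_i\}_{i\in I}$, and regard $H$ as a subspace of $\Omega=\R^I$. Let $\gamma$ be the standard Gaussian product measure on $\Omega$. For $h\in H$, put $\ip\omega h=\sum_i\omega_ih_i$ when the series converges, and $0$ otherwise. The Cameron--Martin formula reads
\[
\int f(\omega+h)\gamma(d\omega)=\int fL_h\,d\gamma,\qquad L_h(\omega)=e^{\ip\omega h-\|h\|^2/2}.
\]
The functions $L_h$ are total in $L^2(\gamma)$, depend continuously on $h$, and satisfy $\|L_h\|_2=e^{\|h\|^2/2}$. We use two further classical facts.

\medskip\noindent{\sc Log--concavity} (Borell \cite{Bor}). If $A_0,A_1,A\subset\Omega$ are Borel sets, $0<a<1$ and $(1-a)A_0+aA_1\subset A$, then $\gamma(A)\ge\gamma(A_0)^{1-a}\gamma(A_1)^a$.

\medskip\noindent{\sc Pointwise convergence} (Stein's maximal theorem for symmetric diffusion semigroups \cite[Chapter III]{St}, applied to the Ornstein--Uhlenbeck semigroup). For every bounded Borel function $f$,
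\begin{equation}\label{e:stein}
\lim_{k\to\infty}\int f\big(\sqrt{1-k^{-2}}\,\omega+k^{-1}\xi\big)\gamma(d\xi)=f(\omega)\quad\mbox{for $\gamma$--a.e.\ }\omega.
\end{equation}

Let $(T,\lambda)$ be a standard $\sigma$--finite measure space and let $b:T\to H$ be measurable. Put
\[
W_t(\omega)=\ip\omega{b(t)},\qquad \sigma_t=\|b(t)\|,\qquad Y_t=L_{b(t)}=e^{W_t-\sigma_t^2/2}.
\]
Every measurable centered Gaussian process on $T$ has a version of this form. The associated {\it Brown--Resnick process} is the $1$--Fr\'echet process
\begin{equation}\label{e:BR}
X_t=\bigvee_{i\ge1}e^{u_i}Y_t(\omega_i),\qquad t\in T,
\end{equation}
where $\{(\omega_i,u_i)\}$ is a Poisson process with intensity $\gamma(d\omega)e^{-u}du$. Its {\it co--spectral functions} are the maps $Y(\omega):t\mapsto Y_t(\omega)$.

In the stationary case, $T=G$ is a locally compact second countable group and $\lambda$ is a {\it right} Haar measure. We are given a strongly continuous orthogonal representation $\pi$ of $G$ on $H$, and $b$ is continuous with
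\[
b(gk)=b(g)+\pi(g)b(k).
\]
Every $L^2$--continuous centered Gaussian process with left--stationary increments and $W_e=0$ arises in this way, with $H$ the closed span of $b(G)$; see \cite[Appendix C]{BHV}. The {\it Gaussian flow} is $g\omega=\pi(g)\omega+b(g)$, where $\pi(g)\omega$ has coordinates $\ip\omega{\pi(g)^{-1}e_i}$. It satisfies $g_*\gamma=Y_g\gamma$. Hence $X$ is stationary and is generated by this flow.

By a {\it flow} we mean a jointly measurable non--singular action of $G$ on a standard probability space $(Z,m)$. Identities such as $g(kz)=(gk)z$, and the invariance $f(gz)=f(z)$ of a function, are required to hold almost everywhere for each fixed choice of group elements. Fubini's theorem allows their use under integrals over $G$. Let $R_g=dg_*m/dm>0$ be a jointly measurable version. Then
\begin{equation}\label{e:RN}
\int f(gz)m(dz)=\int fR_g\,dm,\qquad R_{gk}(z)=R_g(z)R_k(g^{-1}z).
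\end{equation}

\begin{Def}
The {\it dissipative part} of a flow is the invariant set $\{z:\int_GR_g(z)\lambda(dg)<\infty\}$. The flow is {\it dissipative} if this set is conull, and {\it conservative} if it is null.
\end{Def}

For $G=\R$ or $\mathbb Z$, the Gaussian flow is dissipative exactly when $X$ is a mixed moving maxima process \cite[Theorems 6.2 and 6.4]{WS}.

\begin{Def}
The {\it Maharam extension} of a flow is the action
\[
g^{-1}(z,u)=\big(g^{-1}z,\,u+\log R_g(z)\big)
\]
on $Z\times\R$. It preserves $\widetilde m(dz,du)=m(dz)e^{-u}du$. The flow is of {\it type ${\rm III}_1$} if every bounded invariant function of $(z,u)$ is a.e.\ a function of $z$ alone. It is of {\it stable type ${\rm III}_1$} if its product with every probability preserving flow is of type ${\rm III}_1$. It is {\it weakly mixing} if its product with every ergodic probability preserving flow is ergodic.
\end{Def}

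Ergodicity is not part of our definition of type ${\rm III}_1$. The next two lemmas are forms of classical results of Hopf and Maharam \cite{Mah}. They are proved in the Appendix.

\begin{Lem}\label{l:hopf}
Let $\psi\ge0$ be measurable on $Z$ and let $\Psi(z)=\int_G\psi(gz)\lambda(dg)$. Then $\{\psi>0,\ \Psi<\infty\}$ is contained in the dissipative part, modulo $m$.
\end{Lem}

\begin{Lem}\label{l:maharam}
Suppose that $G$ is unimodular and the flow is conservative. For every measurable $E\subset Z\times\R$, we have $\lambda\{g:g^{-1}x\in E\}=\infty$ for $\widetilde m$--a.e.\ $x\in E$.
\end{Lem}

\section{A Minimum Principle for Gaussian Processes}\label{s:min}

There is no group in this section. Let $L^0_+(T,\lambda)$ be the space of classes of non--negative measurable functions, with the topology of local convergence in measure.

\begin{Def}
An {\it ideal} is a non--empty Borel set $\calP\subset L^0_+(T,\lambda)$ which is closed under addition, and such that $0\le f'\le f\in\calP$ implies $f'\in\calP$.
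\end{Def}

Ideals are positive cones in the sense of \cite[Section 5.2]{WS}. Examples are the positive cones of weighted $L^p$ spaces, $0<p\le\infty$, and the functions that tend to zero at infinity, essentially or in Ces\`aro mean. If one keeps in \eqref{e:BR} only the terms with $Y(\omega_i)\in\calP$, one obtains a component of $X$ with scale coefficient
\begin{equation}\label{e:p}
p(t)=\E\big(Y_t\ind_{\{Y\in\calP\}}\big).
\end{equation}

\begin{Thm}\label{t:min}
For every ideal $\calP$ and every $c>0$,
\[
Y\ind_{\{p\ge c\}}\in\calP\quad\mbox{almost surely.}
\]
In particular, either $Y\in\calP$ almost surely, or ${\rm ess\,inf}_{t\in T}\,p(t)=0$.
\end{Thm}

\begin{proof}
Let $T_c=\{p\ge c\}$. We may assume that $T_c$ is not empty. Let $\Omega_0$ be the set of $\omega$ for which the series defining $W_t(\omega)$ converges for a.e.\ $t$. This is a Borel linear subspace of full measure which contains $H$, and $\omega\mapsto W(\omega)$ is linear on it. Put
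\[
A=\{\omega\in\Omega_0:Y(\omega)\ind_{T_c}\in\calP\},\qquad F(h)=\gamma(A-h)=\int_AL_h\,d\gamma .
\]
Since $Y((1-a)\omega+a\omega')\le Y(\omega)+Y(\omega')$ for $0\le a\le1$, the set $A$ is convex. Hence $F$ is log--concave on $H$. Moreover $A\supset\Omega_0\cap\{Y\in\calP\}$, so
\begin{equation}\label{e:lower}
F(b(t))\ge p(t)\ge c,\qquad t\in T_c.
\end{equation}
In particular $\gamma(A)>0$, and $F>0$ everywhere.

Fix $h\in H$. For $x\in H$, differentiating $F(h+rx)=\int_{A-h}L_{rx}\,d\gamma$ gives
\[
\frac d{dr}\Big|_{r=0}F(h+rx)=\int_{A-h}\ip\omega x\gamma(d\omega)=\ip vx
\]
for some $v=v(h)\in H$, because the integral is a bounded linear functional of $x$. We show that $v=0$.

By \eqref{e:lower} and the concavity of $\log F$,
\[
\log c\le\log F(b(t))\le\log F(h)+\frac{\ip v{b(t)-h}}{F(h)},\qquad t\in T_c.
\]
So there is a constant $C$ such that $\ip v{b(t)}\ge-C$ on $T_c$. For $r>0$ and $\omega\in\Omega_0$, it follows that
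\[
Y(\omega-rv)\ind_{T_c}\le e^{rC}\,Y(\omega)\ind_{T_c}.
\]
As $\calP$ is an ideal, this gives $A\subset A+rv$, and therefore $F(h-rv)\ge F(h)$. Differentiating at $r=0$, we obtain $-\|v\|^2\ge0$.

Thus all directional derivatives of $F$ vanish everywhere, and $F\equiv\gamma(A)$. This means that $\ind_A-\gamma(A)$ is orthogonal to every $L_h$. Hence $\ind_A$ is a.s.\ constant, and $\gamma(A)=1$.
\end{proof}

\begin{Example}
Ideals do not obey a zero--one law in general. Let $T=(0,\infty)$ and $W_t=t\xi$ with $\xi$ standard normal, and take $\calP=L^1_+(e^{t^2/2}dt)$. Then $\{Y\in\calP\}=\{\xi<0\}$, and $p(t)=\mathbb P(\xi<-t)\to0$.
\end{Example}

\section{Classification of Stationary Brown--Resnick Processes}\label{s:class}

From now on $T=G$. Given another flow $(S,\mu)$ with derivatives $\rho_g=dg_*\mu/d\mu$, we consider the product flow
\begin{equation}\label{e:prod}
Z=\Omega\times S,\qquad m=\gamma\otimes\mu,\qquad R_g(\omega,s)=Y_g(\omega)\rho_g(s).
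\end{equation}
When $S$ is a point, this is the Gaussian flow itself.

\subsection{Zero--one laws for co--spectral functions}

\begin{Thm}\label{t:01}
Let $G$ be a locally compact second countable group.

\noindent{\it (i)} If the ideal $\calP$ is invariant under left translations, then $\gamma\{Y\in\calP\}\in\{0,1\}$. In particular, the Gaussian flow is either conservative or dissipative.

\noindent{\it (ii)} For every flow $(S,\mu)$, the dissipative part of $\Omega\times S$ equals $\Omega\times S_0$ modulo $m$, for an invariant set $S_0$. If $S$ is ergodic, the product is thus either conservative or dissipative.
\end{Thm}

\begin{proof}
{\it (i)} By \eqref{e:RN}, $Y(g^{-1}\omega)$ is a positive multiple of a left translate of $Y(\omega)$. So $A=\{Y\in\calP\}$ is invariant, and $p(g)=\gamma(g^{-1}A)=\gamma(A)$ for all $g$. If $\gamma(A)>0$, Theorem \ref{t:min} gives $\gamma(A)=1$. The ideal $L^1_+(G,\lambda)$ is invariant, since left translations multiply $\lambda$ by constants.

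{\it (ii)} Let $A\subset\Omega\times S$ be the dissipative part, $A_s$ its section at $s$, and $q(s)=\gamma(A_s)$. Then $A_s=\{Y\in\calP_s\}$ for the ideal $\calP_s=L^1_+(\rho_g(s)\lambda(dg))$. By the invariance of $A$, the function \eqref{e:p} of this ideal is
\[
\gamma\{\omega:(g\omega,s)\in A\}=q(g^{-1}s),\qquad\mbox{for a.e.\ }(g,s).
\]
Fix $c>0$ and put $\phi(\omega,s)=\ind_{\{q(s)\ge c\}}$. Theorem \ref{t:min} shows that
\[
V(z):=\int_GR_g(z)\phi(g^{-1}z)\lambda(dg)<\infty\quad\mbox{for a.e.\ }z.
\]
Let $\psi=1/(1+V)$, which is positive a.e., and let $\Psi$ be as in Lemma \ref{l:hopf}. By \eqref{e:RN},
\[
\int\phi\Psi\,dm=\int\psi V\,dm\le1.
\]
So $\Psi<\infty$ a.e.\ on $\Omega\times\{q\ge c\}$, and by Lemma \ref{l:hopf} this set lies in $A$. Letting $c\to0$ gives $A=\Omega\times\{q>0\}$ modulo $m$. The set $\{q>0\}$ is invariant because $A$ is.
\end{proof}

For $G=\R$, part {\it (i)} is the zero--one law asked for in \cite[Question 7.2]{WS}. Continuity of the paths is not needed.

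\subsection{The type of a conservative Gaussian flow}

\begin{Thm}\label{t:type}
Suppose that $G$ is unimodular and that $\sigma_g\to\infty$ as $g$ leaves compact sets. Then the Gaussian flow is either dissipative, or conservative and of stable type ${\rm III}_1$.
\end{Thm}

The idea is to take a distant return $g$ and to add noise of size $1/\sigma_g$ to $\omega$. At density points, a fixed measurable function hardly notices this noise, at either end of the return. The value of $\log Y_g$, however, moves by a non--degenerate normal variable.

\begin{proof}
By Theorem \ref{t:01}, we may assume that the Gaussian flow is conservative. Let $(S,\mu)$ be probability preserving. Then $R_g(z)=Y_g(\omega)$ for $z=(\omega,s)$, so the product \eqref{e:prod} is conservative too. Let $f$ be an invariant Borel function on $Z\times\R$ with $|f|\le1$.

Write $f_z=f(z,\cdot)$, and for functions $\phi$ on $\R$ put
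\[
\|\phi\|_*=\int|\phi(u)|e^{-|u|}du,\qquad(\tau_a\phi)(u)=\phi(u+a).
\]
Then $\|\tau_a\phi\|_*\le e^{|a|}\|\phi\|_*$ and $\|f_z\|_*\le2$. The invariance of $f$ says that, for each $g$,
\begin{equation}\label{e:inv}
f_z=\tau_{\log Y_g(\omega)}f_{g^{-1}z}\quad\mbox{for a.e.\ }z.
\end{equation}
It is enough to prove that
\[
O(z):=\int_{-1}^1\|\tau_af_z-f_z\|_*\,da
\]
vanishes a.e., because $O(z)=0$ forces $f_z$ to be a.e.\ constant.

\medskip\noindent{\it (1) Density points.} For an integer $k\ge1$ and $\xi\in\Omega$, let
\[
\beta_k=\sqrt{1-k^{-2}},\qquad z^k(\xi)=(\beta_k\omega+k^{-1}\xi,\,s),\qquad
\varepsilon_k(z)=\int\|f_{z^k(\xi)}-f_z\|_*^2\,\gamma(d\xi).
\]
Apply \eqref{e:stein}, for fixed $s$, to $\|f_z-\phi\|_*^2$, with $\phi$ in a countable dense subset of $L^1(e^{-|u|}du)$. For a.e.\ $z$ and all such $\phi$, we get $\limsup_k\varepsilon_k(z)\le4\|f_z-\phi\|_*^2$. Hence $\varepsilon_k\to0$ a.e.

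Suppose that $O$ does not vanish a.e. By Egorov's theorem, there are $\delta>0$ and a set $B$ of positive measure such that
\[
O\ge\delta\mbox{ on }B,\qquad\bar\varepsilon_k:=\sup_B\varepsilon_k\to0.
\]

\medskip\noindent{\it (2) A distant return.} Apply Lemma \ref{l:maharam} to $B\times[0,1]$. The sets $\{g:\sigma_g\le L\}$ have finite Haar measure. So there are elements $g$, with $\sigma:=\sigma_g\ge1$ as large as we wish, for which the conditions
\[
z\in B,\qquad y:=g^{-1}z\in B,\qquad c:=\log Y_g(\omega)\in[-1,1]
\]
hold on a set of $z$ of positive measure. Fix such a $g$ and put $k=\lceil\sigma\rceil$.

Under $m\otimes\gamma$, the point $z^k(\xi)$ has law $m$. We may therefore fix $z$ in the above set so that \eqref{e:inv} holds at $z$, and holds at $z^k(\xi)$ for a.e.\ $\xi$. In the same way, we may assume that the linear identities in the next step hold for a.e.\ $\xi$.

\medskip\noindent{\it (3) Perturbing the return.} Let $\xi$ have law $\gamma$. Since $g^{-1}\omega=\pi(g)^{-1}(\omega-b(g))$,
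\[
g^{-1}z^k(\xi)=y^k(\xi'),\qquad\xi'=\pi(g)^{-1}\big(\xi-k(1-\beta_k)b(g)\big).
\]
As $1-\beta_k\le k^{-2}$, the law of $\xi'$ is a translate of $\gamma$ by a vector of norm at most $\sigma/k\le1$. Its density has $L^2(\gamma)$--norm at most $e^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:far}
\E\|f_{y^k(\xi')}-f_y\|_*^2\le4e^{1/2}\,\bar\varepsilon_k^{1/2}.
\end{equation}
Next, $\ip\omega{b(g)}=c+\sigma^2/2$, so
\[
\log Y_g(\beta_k\omega+k^{-1}\xi)=c+\zeta,\qquad
\zeta=-(1-\beta_k)(c+\sigma^2/2)+k^{-1}\ip\xi{b(g)}.
\]
The variable $\zeta$ is normal, with mean in $[-3/2,3/2]$ and standard deviation $\sigma/k\in[1/2,1]$. Its density on $[-1,1]$ is therefore bounded below by an absolute constant $c_0>0$, and $\E e^{2|\zeta|}$ is bounded above by an absolute constant.

By \eqref{e:inv}, we have $f_z=\tau_cf_y$ and $f_{z^k(\xi)}=\tau_{c+\zeta}f_{y^k(\xi')}$. Hence
\[
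\tau_\zeta f_z-f_z=\tau_{c+\zeta}\big(f_y-f_{y^k(\xi')}\big)+\big(f_{z^k(\xi)}-f_z\big).
\]
Take norms and expectations, and use Cauchy--Schwarz and \eqref{e:far}. With an absolute constant $C$, we obtain
\[
c_0\delta\le c_0O(z)\le\E\|\tau_\zeta f_z-f_z\|_*\le C\bar\varepsilon_k^{1/4}+\bar\varepsilon_k^{1/2}.
\]
Since $k$ can be arbitrarily large, this is a contradiction.
\end{proof}

\begin{Rem}
Let $G$ be countable, $\sigma$ unbounded, and $\pi$ mixing in the sense defined below. If $\sigma$ does not tend to infinity, the flow is weakly mixing of stable type ${\rm III}_1$ by \cite[Theorem A]{MV}. Theorem \ref{t:type} covers the remaining case. For countable groups, this confirms the expectation stated after Theorem C of \cite{AIM}, and extends it to the critical parameter whenever the flow is conservative there.
\end{Rem}

\subsection{Ergodicity}

The representation $\pi$ is {\it mixing} if $\pi(g)\to0$ weakly as $g$ leaves compact sets. When $b(G)$ is total in $H$, this means that ${\rm Cov}(W_{gk}-W_g,W_l)\to0$ for all $k,l\in G$.

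\begin{Def}
The process $W$ satisfies {\it Condition B} if the linear space
\[
H_b=\Big\{h\in H:\sup_{g\in G}|\ip h{b(g)}|<\infty\Big\}
\]
is dense in $H$.
\end{Def}

We have $2\ip{b(k)}{b(g)}=\sigma_k^2+\sigma_g^2-\sigma_{k^{-1}g}^2$. So Condition B holds if $b(G)$ is total in $H$ and the variogram has {\it bounded increments}, that is,
\begin{equation}\label{e:lip}
\sup_{g\in G}|\sigma_{kg}^2-\sigma_g^2|<\infty\quad\mbox{for every }k\in G.
\end{equation}

\begin{Thm}\label{t:erg}
Let $G$ be a locally compact second countable group. Suppose that $\pi$ is mixing and Condition B holds. For every ergodic flow $(S,\mu)$, the product $\Omega\times S$ is either dissipative or ergodic. In particular, the Gaussian flow is either dissipative or weakly mixing.
\end{Thm}

No ratio ergodic theorem is available in this generality. We replace it by a random move along the orbit, made in two steps. The first step may land at an atypical point. The second is its Bayesian reversal, and restores the measure $m$ exactly.

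\begin{proof}
By Theorem \ref{t:01} {\it (ii)}, we may assume that the product \eqref{e:prod} is conservative. Fix $h\in H_b$, with $|\ip h{b(g)}|\le C$ for all $g$. For $z=(\omega,s)$, write $z+h=(\omega+h,s)$.

\medskip\noindent{\it (1) The random move.} For a compact set $F\subset G$ of positive measure, put
\[
N(z)=\int_FR_g(z)\lambda(dg),\qquad D(y)=\int_F\frac{\lambda(dg)}{N(gy)}.
\]
Then $0<N<\infty$ a.e. By \eqref{e:RN}, for every $\phi\ge0$,
\begin{equation}\label{e:marg}
\int_Z\int_F\frac{\phi(gy)}{N(gy)}\lambda(dg)m(dy)=\int\phi\,dm.
\end{equation}
In particular $\int D\,dm=1$. Thus
\[
Q(dy,dg,dk)=\frac{m(dy)\lambda(dg)\lambda(dk)}{D(y)N(gy)N(ky)}
\]
is a probability measure on $Z\times F\times F$. Define
\[
z=gy,\qquad r=kg^{-1},\qquad\mbox{so that }rz=ky.
\]
Under $Q$, the point $y$ has law $D\,dm$. By \eqref{e:marg} and the symmetry in $g$ and $k$, both $z$ and $rz$ have law $m$.

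\medskip\noindent{\it (2) The move escapes to infinity.} Let $K\subset G$ be compact and let $\epsilon>0$. Then $Q(D(y)\le\epsilon)\le\epsilon$. By the right invariance of $\lambda$, \eqref{e:marg} and \eqref{e:RN},
\begin{align*}
Q(r\in K,\ D(y)>\epsilon)
&\le\frac1\epsilon\int_Z\int_F\frac1{N(gy)}\int_K\frac{\lambda(dr)}{N(rgy)}\,\lambda(dg)m(dy)\\
&=\frac1\epsilon\int_Z\int_K\frac{\lambda(dr)}{N(rz)}\,m(dz)
=\frac1\epsilon\int_Z\frac{\int_KR_r(z)\lambda(dr)}{N(z)}\,m(dz).
\end{align*}
Let $F$ run through an increasing sequence of compact sets whose interiors cover $G$. By conservativity, $N\uparrow\infty$ a.e. The last integrand is at most $1$ once $K\subset F$, so the integral tends to zero. Since $\epsilon$ is arbitrary,
\begin{equation}\label{e:escape}
Q(r\in K)\to0\quad\mbox{as }F\uparrow G.
\end{equation}

\medskip\noindent{\it (3) The same move serves the translated point.} In the variables $(z,g,k)$, the density of $Q$ with respect to $m\otimes\lambda\otimes\lambda$ is
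\[
q(z,g,k)=\frac{R_g(z)}{N(z)\,N(kg^{-1}z)\,D(g^{-1}z)}.
\]
For all $a,l\in G$,
\[
|\ip{\pi(a)h}{b(l)}|=|\ip h{b(a^{-1}l)-b(a^{-1})}|\le2C.
\]
So translation by $\pi(a)h$ multiplies each $R_l$, and hence $N$, by a factor in $[e^{-2C},e^{2C}]$. Since $a(z+h)=az+\pi(a)h$, each of the four factors of $q$ changes by a factor in this interval when $z$ is replaced by $z+h$. Therefore $q(z,g,k)\le e^{8C}q(z+h,g,k)$ a.e. By the Cameron--Martin formula and Step (1), for $\phi\ge0$,
\begin{equation}\label{e:robust}
\E_Q\,\phi(r(z+h))\le e^{8C}\,\E_Q\big(\phi(rz)L_h(\omega)\big)\le C'\|\phi\|_{L^2(m)}.
\end{equation}
Here $C'=e^{8C+\|h\|^2/2}$ does not depend on $F$.

\medskip\noindent{\it (4) Conclusion.} Let $f$ be a bounded invariant function on $Z$, and let $\epsilon>0$. Choose a bounded function $\phi$ with $\|f-\phi\|_{L^2(m)}\le\epsilon$ which depends on $s$ and on finitely many coordinates of $\omega$, and is Lipschitz in those coordinates uniformly in $s$. Under $Q$, we have $f(z)=f(rz)$ and $f(z+h)=f(r(z+h))$ almost surely. By Step (1) and \eqref{e:robust},
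\[
\int|f(z+h)-f(z)|\,m(dz)\le(1+C')\epsilon+\E_Q\big|\phi(rz+\pi(r)h)-\phi(rz)\big|.
\]
Each coordinate of $\pi(r)h$ tends to zero as $r$ leaves compact sets. By \eqref{e:escape}, the last term tends to zero as $F\uparrow G$. Hence $f(z+h)=f(z)$ a.e.

Apply this to a countable subset of $H_b$ which is dense in $H$. For a.e.\ $s$, the continuous function $h\mapsto\int f(\omega,s)L_h(\omega)\gamma(d\omega)$ is then constant on $H$, so $f(\cdot,s)$ is a.s.\ constant. Thus $f$ is an invariant function of $s$, and it is constant because $S$ is ergodic.

Finally, if the Gaussian flow is conservative and $S$ is probability preserving, then the product is conservative. This proves the last assertion.
\end{proof}

\section{Structural Results, Examples and Open Questions}\label{s:ex}

We first record a consequence for the paths of $W$.

\begin{Coro}\label{c:paths}
Suppose that $G$ is unimodular and $\sigma_g\to\infty$. Then either $\int_GY_g\lambda(dg)<\infty$ almost surely, or almost surely
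\[
\lambda\{g:W_g-\sigma_g^2/2\in I\}=\infty\quad\mbox{for every non--empty open }I\subset\R.
\]
\end{Coro}

\begin{proof}
By Theorem \ref{t:01}, we may assume that the flow is conservative. For $J=(-1/n,1/n)$, consider the set of $(\omega,u)$ such that $\lambda\{g:u+\log Y_g(\omega)\in J\}=\infty$. It is invariant for the Maharam extension. By Lemma \ref{l:maharam}, it contains almost all of $\Omega\times J$. By Theorem \ref{t:type}, it is therefore conull. So for a.e.\ $\omega$, the defining property holds for all $n$ and for a dense set of $u$.
\end{proof}

The ergodic properties of the flow also determine how $X$ can be decomposed. For stable processes, this principle is due to Roy \cite{Roy} and to Wang, Stoev and Roy \cite{WSR}. Take $G$ countable. By a {\it max--infinitely divisible} process we mean the pointwise supremum of a Poisson process on $[0,\infty)^G\setminus\{0\}$ whose intensity is finite on the sets $\{x_g>a\}$, $a>0$. The intensity, called the exponent measure, is determined by the law of the process. Call $X'$ a {\it component} of $X$ if $X\eqd X'\vee X''$, where $X'$ and $X''$ are independent, stationary and max--infinitely divisible.

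\begin{Coro}\label{c:comp}
Let $G$ be countable and suppose that $\sigma_g\to\infty$.

\noindent{\it (i)} The flow of $X$ is conservative if and only if every component of $X$ is a $1$--Fr\'echet process.

\noindent{\it (ii)} If the flow is conservative, $\pi$ is mixing and Condition B holds, then every component of $X$ has the law of $cX$, for some $c\in[0,1]$.
\end{Coro}

\begin{proof}
The exponent measure $\nu$ of $X$ is the image of $\gamma(d\omega)e^{-u}du$ under the map $(\omega,u)\mapsto e^uY(\omega)$. By \eqref{e:RN}, this map intertwines the Maharam extension with the shift. The exponent measures of the components are exactly the measures $f\nu$, with $0\le f\le1$ shift--invariant.

In the conservative case, Theorem \ref{t:type} shows that $f(e^uY(\omega))$ does not depend on $u$. Then $f\nu$ is homogeneous of degree $-1$, and the component is $1$--Fr\'echet. Under the hypotheses of {\it (ii)}, Theorem \ref{t:erg} shows that $f$ is constant.

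If the flow is not conservative, it is dissipative by Theorem \ref{t:01}. Then $0<\sum_gx_g<\infty$ for $\nu$--a.e.\ $x$, and $f(x)=\ind_{\{\sum_gx_g>1\}}$ gives a component whose exponent measure is not homogeneous.
\end{proof}

\begin{Example}[\sc Trees and hyperbolic spaces]
Let $(M,d)$ be a locally finite tree or a real hyperbolic space, and fix $o\in M$. Let $G$ be a closed unimodular group of isometries of $M$, for instance a discrete one. The metric $d$ is of negative type \cite[Sections 2.3 and 2.6]{BHV}, so $\sigma_g^2=\theta^2d(o,go)$ is a variogram for each $\theta>0$. It tends to infinity, and \eqref{e:lip} follows from the triangle inequality. Up to a constant factor, the covariance of the increments along two segments is bounded by the number of their common edges, or by the measure of the hyperplanes that meet both. Hence $\pi$ is mixing.

Thus, for {\it every} $\theta$, the flow is either dissipative or weakly mixing of stable type ${\rm III}_1$. For discrete non--elementary groups acting on trees, this was known for $\theta\neq\theta_c$ \cite[Theorem A]{AIM}. For hyperbolic spaces, \cite[Theorem D]{MV} gives stable type ${\rm III}_1$ for $\theta<\sqrt\delta$, where $\delta$ is the Poincar\'e exponent of $G$, whereas $\theta_c\ge\sqrt{2\delta}$.
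\end{Example}

\begin{Example}[\sc Gaussian product measures]
Let $G$ be countably infinite, and let $a:G\to\R$ be a bounded function such that $b(g)=a(g^{-1}\cdot)-a$ belongs to $\ell^2(G)$ for all $g$. The shift on $\prod_{x\in G}{\cal N}(a(x),1)$ is the Gaussian flow of $b$ and the regular representation. Finitely supported vectors belong to $H_b$. By Theorem \ref{t:erg}, the product of this shift with any ergodic flow is dissipative or ergodic.
\end{Example}

Theorems \ref{t:01} and \ref{t:type} do not use Condition B. For $\theta<\theta_c$, it is not needed for ergodicity either, by \cite[Theorem C]{AIM}. We have not been able to remove it at the critical parameter.

\begin{Question}
Is every conservative Gaussian flow with mixing $\pi$ ergodic?
\end{Question}

\appendix
\section{Proofs of Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{l:hopf}]
The function $\Psi$ is invariant, because $\lambda$ is right invariant. By \eqref{e:RN}, for every $n$,
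\[
\int_{\{\Psi\le n\}}\psi(z)\int_GR_g(z)\lambda(dg)\,m(dz)
=\int_{\{\Psi\le n\}}\int_G\psi(gz)\lambda(dg)\,m(dz)\le n.
\]
So $\int_GR_g\lambda(dg)<\infty$ a.e.\ on $\{\psi>0,\ \Psi\le n\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:maharam}]
Since $G$ is unimodular, $\lambda$ is invariant under translations and inversion. Since the flow is conservative, $\lambda(G)=\infty$.

The function $\Psi_E(x)=\lambda\{g:g^{-1}x\in E\}=\lambda\{g:gx\in E\}$ is invariant. Suppose that it is finite on a subset of $E$ of positive measure. Replacing $E$ by $E\cap\{\Psi_E\le C\}$ for a large $C$, we may assume that $\widetilde m(E)>0$ and $\Psi_E\le C$ a.e. Let $\phi_n(z,u)=\ind_{\{u\ge-n\}}$. By the invariance of $\widetilde m$,
\[
\int_E\int_G\phi_n(g^{-1}x)\lambda(dg)\,\widetilde m(dx)=\int\phi_n\Psi_E\,d\widetilde m\le Ce^n.
\]
It follows that the invariant set
\[
Z_0=\big\{z:\lambda\{g:R_g(z)>r\}<\infty\mbox{ for all }r>0\big\}
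\]
has positive measure. For $z\in Z_0$, let
\[
M(z)=\inf\big\{r>0:\lambda\{g:R_g(z)>r\}\le1\big\}.
\]
Then $0<M<\infty$, because $\lambda\{g:R_g(z)>r\}$ tends to $\infty$ as $r\to0$ and to $0$ as $r\to\infty$. By \eqref{e:RN}, $M(g^{-1}z)=M(z)/R_g(z)$. For $\psi=\ind_{Z_0\cap\{M\le n\}}$ and a.e.\ $z\in Z_0$, we therefore have
\[
\int_G\psi(gz)\lambda(dg)=\lambda\{g:R_g(z)\ge M(z)/n\}<\infty.
\]
By Lemma \ref{l:hopf}, the set $Z_0\cap\{M\le n\}$ lies in the dissipative part for every $n$. This contradicts conservativity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L.~Ambrosio and A.~Figalli. Surface measures and convergence of the Ornstein--Uhlenbeck semigroup in Wiener spaces. {\em Ann. Fac. Sci. Toulouse Math.}, 20(2):407--438, 2011.

\bibitem{AIM} Y.~Arano, Y.~Isono, and A.~Marrakchi. Ergodic theory of affine isometric actions on Hilbert spaces. {\em Geom. Funct. Anal.}, 31:1013--1094, 2021. Numbering as in arXiv:1911.04272.

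\bibitem{BHV} B.~Bekka, P.~de~la Harpe, and A.~Valette. {\em Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem{BKV} M.~Bj\"orklund, Z.~Kosloff, and S.~Vaes. Ergodicity and type of nonsingular Bernoulli actions. {\em Invent. Math.}, 224:573--625, 2021.

\bibitem{Bor} C.~Borell. Convex measures on locally convex spaces. {\em Ark. Mat.}, 12:239--252, 1974.

\bibitem{BR} B.~M. Brown and S.~I. Resnick. Extreme values of independent stochastic processes. {\em J. Appl. Probab.}, 14(4):732--739, 1977.

\bibitem{DL} A.~I. Danilenko and M.~Lema\'nczyk. Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions. {\em Ergodic Theory Dynam. Systems}, 42, 2022. arXiv:2006.08567.

\bibitem{dHP} L.~de~Haan and J.~Pickands III. Stationary min--stable stochastic processes. {\em Probab. Theory Relat. Fields}, 72:477--492, 1986.

\bibitem{K} Z.~Kabluchko. Spectral representations of sum-- and max--stable processes. {\em Extremes}, 12:401--424, 2009.

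\bibitem{KSdH} Z.~Kabluchko, M.~Schlather, and L.~de~Haan. Stationary max--stable fields associated to negative definite functions. {\em Ann. Probab.}, 37(5):2042--2065, 2009.

\bibitem{Mah} D.~Maharam. Incompressible transformations. {\em Fund. Math.}, 56:35--50, 1964.

\bibitem{MV} A.~Marrakchi and S.~Vaes. Nonsingular Gaussian actions: beyond the mixing case. {\em Adv. Math.}, 397:108190, 2022. Numbering as in arXiv:2006.07238.

\bibitem{Ros} J.~Rosi\'nski. On the structure of stationary stable processes. {\em Ann. Probab.}, 23(3):1163--1187, 1995.

\bibitem{Roy} E.~Roy. Maharam extension and stationary stable processes. {\em Ann. Probab.}, 40(3):1357--1374, 2012.

\bibitem{St} E.~M. Stein. {\em Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\bibitem{Sul} D.~Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In {\em Riemann Surfaces and Related Topics}, pages 465--496. Princeton University Press, 1981.

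\bibitem{WS} Y.~Wang and S.~A. Stoev. On the structure and representations of max--stable processes. {\em Adv. in Appl. Probab.}, 42(3):855--877, 2010. Numbering as in arXiv:0903.3594.

\bibitem{WSR} Y.~Wang, S.~A. Stoev, and P.~Roy. Decomposability for stable processes. {\em Stochastic Process. Appl.}, 122(3):1093--1109, 2012.

\end{thebibliography}
\end{document}
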